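\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ud}{\underline{d}}
\newcommand{\CF}{\underline{\mathit{CF}}}
\newcommand{\HF}{\underline{\mathit{HF}}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Twisted correction terms, on the double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrens and Golla showed that the twisted correction terms of a closed
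3--manifold bound the intersection forms of its negative semidefinite
fillings. We give a short proof of their inequality, and of its version for
cobordisms, in every characteristic. Apart from the structure theorem on which
the definition of the invariants rests, we only use formal properties of
Heegaard Floer homology. The main step is to double a 2--handle and to attach
the two resulting handles in the opposite order.
\end{abstract}

\maketitle

\section{Introduction}

By Donaldson's theorem, the only negative definite forms realised by closed
smooth $4$--manifolds are the diagonal ones. Once a boundary is allowed every
form occurs, and the natural problem is to decide which forms occur for a
prescribed boundary. Floer theory contributes numerical invariants of the
boundary which limit how far from diagonal the form can be. This note is about
how little of the theory is needed to prove such bounds.

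\subsection{The main result}
Bounds of this kind go back to Fr{\o}yshov~\cite{Fr}, who used the
Seiberg--Witten equations. Ozsv\'ath and Szab\'o~\cite[Section~9]{OSgr} found
Heegaard Floer counterparts for rational homology spheres and for
$3$--manifolds with standard~$\mathit{HF}^\infty$. Behrens and Golla removed all
restrictions on the $3$--manifold by introducing the \emph{twisted correction
term}~$\ud(Y,\ft)$. We give a new proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{BG}}]\label{T:main}
If $(Z,\fs)$ is a negative semidefinite \spinc{} filling of a torsion \spinc{}
$3$--manifold~$(Y,\ft)$, then over any ground field
\[
c_1^2(\fs)+b_2^-(Z)\le 4\ud(Y,\ft)+2b_1(Y).
\]
\end{theorem}

We also recover their more general inequality for cobordisms
(Theorem~\ref{T:cobordism}).

As in~\cite{OSgr} and~\cite{BG}, the point is to show that certain cobordism
maps on~$\HF^\infty$ do not vanish. In~\cite{BG} this is done by adapting the
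arguments of~\cite{OSgr} to twisted surgery triangles, with three cases for
knots of finite order in homology. Knots of infinite order need in addition a
relative notion of standard~$\HF^\infty$, the $H_1$--action and a spectral
sequence, while 1-- and 3--handles are treated with a twisted connected sum
formula. Levine and Ruberman~\cite[Section~2]{LR} later treated $0$--framed
handles, in characteristic~$2$, by means of a twisted mapping cone formula.

We use none of these tools, and we do not assume the inequality for rational
homology spheres. They are replaced by three observations.
\begin{enumerate}
\item The double of a 2--handle which raises~$b_1$ can be rebuilt from two
handles, each of which is half of a cancelling pair. This forces its map to be
non-zero (Proposition~\ref{P:null}).
\item A negative definite 2--handle turns into one which raises~$b_1$ after
suitable meridians have been attached (Proposition~\ref{P:negative}).
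\item The 1--handles, and the 2--handles which lower~$b_1$, never have to be
studied: upside down they are handles of the other kinds
(Proposition~\ref{P:ribbon}).
\end{enumerate}
Everything we need from Floer theory is stated in Section~\ref{S:review}.
Surgery sequences enter only through Ozsv\'ath and Szab\'o's proof of
Theorem~\ref{T:tower}, the result that underlies the definition of~$\ud$.

Several ideas are borrowed. Doubling was used by Zemke~\cite{Ze} for ribbon
concordances and by Daemi, Lidman, Vela-Vick and Wong~\cite{DLVW} for ribbon
homology cobordisms. The latter paper computes the map of a double by relating
surgery on a loop to the $H_1$--action, and the connecting homomorphism in
Proposition~\ref{P:null} is our substitute for that action. The passage from
cobordism maps to inequalities, and the preliminary surgeries and splitting in
the proof of Theorem~\ref{T:cobordism}, follow~\cite{OSgr,BG}.

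\subsection{Notation and terminology}
Manifolds are smooth, compact, connected and oriented, and (co)homology is
integral unless stated otherwise. We write $W\colon Y\to Y'$ for a cobordism
between closed $3$--manifolds. Handle decompositions have no 0-- or 4--handles
and are ordered by index, so all their levels are connected. A \spinc{}
structure is \emph{torsion} if its first Chern class is. We call a \spinc{}
structure~$\fs$ on~$W$ \emph{$\partial$--torsion} if its restrictions~$\ft$
and~$\ft'$ to~$Y$ and~$Y'$ are torsion. Recall that \spinc{} structures always
extend over 2-- and 4--handles, and that they extend over a 3--handle if $c_1$
vanishes on the attaching sphere.

\section{Review of Heegaard Floer homology}\label{S:review}

\subsection{Twisted coefficients}
Fix a field~$\bF$. For any manifold~$X$ let $R_X=\bF[H^1(X)]$; we write the
group~$H^1(X)$ multiplicatively. To a torsion \spinc{} $3$--manifold $(Y,\ft)$
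Ozsv\'ath and Szab\'o associate a $\Q$--graded complex $\CF^\infty(Y,\ft)$ over
$R_Y[U,U^{-1}]$, with a subcomplex~$\CF^-$ and quotient~$\CF^+$
(see \cite[Section~8]{OSprop} and \cite[Section~7]{OStri}). In each degree all
three are free of finite rank over~$R_Y$. For an $R_Y$--module~$M$ the homology
of $M\otimes_{R_Y}\CF^\circ(Y,\ft)$ is denoted by $\HF^\circ(Y,\ft;M)$. We
omit~$M$ when $M=R_Y$. Basepoints are kept away from all attaching regions and
are suppressed.

\begin{theorem}[{\cite[Theorem~10.12]{OSprop}}]\label{T:tower}
For torsion~$\ft$, and with the canonical orientation system,
$\HF^\infty(Y,\ft)\cong\bF[U,U^{-1}]$ with trivial action of~$H^1(Y)$.
\end{theorem}

Reversing the orientation of the Heegaard surface transposes the differential.
This gives an isomorphism of complexes of vector spaces
\begin{equation}\label{eq:duality}
\CF^\infty_k(Y,\ft)\cong\Hom_{R_Y}\big(\CF^\infty_{-k-2}(-Y,\ft),R_Y\big)
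\end{equation}
under which $\CF^-(Y,\ft)$ is the annihilator of~$\CF^-(-Y,\ft)$; see
\cite[Section~4]{JM}, and \cite[Section~7]{OStri} for the gradings.

\subsection{Cobordism maps}
A cobordism $W\colon Y\to Y'$ turns an $R_Y$--module~$M$ into the
$R_{Y'}$--module
\[
M(W)=M\otimes_{R_W}R_{Y'},
\]
where $R_W$ acts through the restriction maps. This is the module
of~\cite[Section~2.7]{OStri}, because $R_Y\otimes_{R_W}R_{Y'}$ is the group ring
of the cokernel of $H^1(W)\to H^1(\partial W)$. If $W=W_1\cup_N W_2$, then
\begin{equation}\label{eq:splitting}
M(W_1)(W_2)=M\otimes_{R_{W_1}}R_N\otimes_{R_{W_2}}R_{Y'}
\end{equation}
has one direct summand for each coset of the subgroup of~$H^1(N)$ generated by
the images of $H^1(W_1)$ and~$H^1(W_2)$. By the Mayer--Vietoris sequence the
summand of the trivial coset is~$M(W)$. Let $\Pi$ be the projection onto it.
Note that $\Pi$ is the identity if one of the maps $H^1(W_i)\to H^1(N)$ is onto.

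The next statement collects \cite[Theorems~3.7--3.9 and~7.1]{OStri}; see also
\cite[Section~2]{JM}.

\begin{theorem}\label{T:TQFT}
For a $\partial$--torsion \spinc{} structure~$\fs$ on $W\colon Y\to Y'$ there is
an $R_Y[U]$--linear chain map
$f_{W,\fs}\colon\CF^\infty(Y,\ft)\to\CF^\infty(Y',\ft';R_Y(W))$
which preserves~$\CF^-$ and has degree
$\frac14\big(c_1^2(\fs)-2\chi(W)-3\sigma(W)\big)$. The maps
\[
F_{W,\fs;M}\colon\HF^\infty(Y,\ft;M)\longrightarrow\HF^\infty(Y',\ft';M(W))
\]
induced by $\mathrm{id}_M\otimes f_{W,\fs}$ are invariants of~$(W,\fs)$, up to
sign and the actions of $H^1(Y)$ and~$H^1(Y')$. They have the following
properties.
\begin{enumerate}
\item[(a)] If $W$ is a product, then $F_{W,\fs;M}$ is an isomorphism.
\item[(b)] \emph{Composition law.} If $W=W_1\cup_NW_2$ and $\fs|_N$ is torsion,
then suitable representatives satisfy
$F_{W,\fs;M}=\Pi_*\circ F_{W_2,\fs;M(W_1)}\circ F_{W_1,\fs;M}$.
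\item[(c)] \emph{Blow-up formula.} If $W=(Y\times[0,1])\#\CPbar$, then the
untwisted map $F_{W,\fs;\bF}$ is a power of~$U$ up to sign, and hence an
isomorphism.
\end{enumerate}
\end{theorem}

We drop \spinc{} structures from the notation when they are clear.

\section{Twisted correction terms}

\begin{definition}[{\cite[Section~3]{BG}}]
For a torsion \spinc{} $3$--manifold $(Y,\ft)$, the \emph{twisted correction
term} $\ud(Y,\ft)$ is the lowest degree in which the natural map
$\pi_*\colon\HF^\infty(Y,\ft)\to\HF^+(Y,\ft)$ is non-zero. We put
$\delta(Y,\ft)=4\ud(Y,\ft)+2b_1(Y)$.
\end{definition}

The gradings are normalised so that $\delta(S^3)=0$. All our inequalities come
from the following familiar remark.

\begin{lemma}\label{L:monotone}
If a chain map $f\colon\CF^\infty(Y,\ft)\to\CF^\infty(Y',\ft')$ of degree~$k$
preserves~$\CF^-$ and is onto on homology, then $\ud(Y,\ft)+k\le\ud(Y',\ft')$.
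\end{lemma}
\begin{proof}
Choose $x\in\HF^\infty(Y,\ft)$ of degree $\ud(Y',\ft')-k$ with
$\pi_*f_*x\neq0$. Since $f$ descends to~$\CF^+$, we have $\pi_*x\ne0$.
\end{proof}

\section{Negative semidefinite cobordisms}

\begin{theorem}[{\cite[Theorem~4.1]{BG}}]\label{T:cobordism}
Suppose that $W\colon Y\to Y'$ is negative semidefinite and that
$H_1(Y;\Q)\to H_1(W;\Q)$ is injective. Then every $\partial$--torsion \spinc{}
structure~$\fs$ on~$W$ satisfies
\begin{equation}\label{eq:main}
c_1^2(\fs)+b_2^-(W)\le\delta(Y',\ft')-\delta(Y,\ft).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Remove a ball from~$Z$ and apply Theorem~\ref{T:cobordism} to the resulting
cobordism $S^3\to Y$.
\end{proof}

\subsection{The proof of Theorem~\ref{T:cobordism}}
The radical of the intersection form on $H_2(W;\Q)$ is the image
of~$H_2(\partial W;\Q)$. Thus $\fs$ is $\partial$--torsion exactly when
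$c_1(\fs)$ vanishes on the radical. If $W$ is semidefinite, then the radical
contains every class of square zero, and in particular every surface lying in a
level of~$W$. So \emph{a $\partial$--torsion \spinc{} structure on a
semidefinite cobordism is torsion on every level.}

\begin{definition}
A cobordism $W\colon Y\to Y'$ is \emph{good} if $H^1(W)\to H^1(Y)$ is an
isomorphism, so that $R_Y(W)=R_{Y'}$, and if
$F_{W,\fs}\colon\HF^\infty(Y,\ft)\to\HF^\infty(Y',\ft')$ is non-zero for every
$\partial$--torsion~$\fs$.
\end{definition}

The condition on~$H^1$ holds for 3--handles and for 2--handles attached along
knots of finite order in~$H_1(Y)$. The map $F_{W,\fs}$ is homogeneous and
$U$--equivariant, so by Theorem~\ref{T:tower} it is an isomorphism as soon as it
is non-zero. By the composition law, \emph{a semidefinite composition of good
cobordisms is good.} We start with the simplest handles.

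\begin{proposition}\label{P:trivial}
A 3--handle is good, and so is a 2--handle attached along an unknot with framing
$0$ or~$-1$.
\end{proposition}
\begin{proof}
A 2--handle~$Q$ along a $0$--framed unknot can be followed by a 3--handle~$T$
such that $Q\cup T$ is a product. Every 3--handle arises in this way, since its
attaching sphere is non-separating. A $\partial$--torsion \spinc{} structure on
either piece extends over the product. Hence $F_T\circ F_Q$ is an isomorphism,
and both factors are non-zero.

Framing~$-1$ gives a blow-up~$W$ of the product, and we only have to pass from
untwisted to twisted coefficients. Let $D$ be the mapping cone of~$f_{W,\fs}$
and $\fm\subset R_Y$ the augmentation ideal. By the blow-up formula the complex
of vector spaces $D/\fm D$ is acyclic. Lift a contraction of it to an
$R_Y$--linear map~$s$ on~$D$. In each degree the null-homotopic chain map
$\partial s+s\partial$ has determinant~$1$ modulo~$\fm$, so the
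localisation~$D_\fm$ is acyclic. By Theorem~\ref{T:tower}, localising at~$\fm$
does not change~$\HF^\infty$. Thus $F_{W,\fs}$ is an isomorphism.
\end{proof}

In the next two propositions $W\colon Y\to Y'$ is a single 2--handle, attached
along a knot~$K$ of finite order in~$H_1(Y)$, and $K'\subset Y'$ is its belt
circle. Capping off the core with a rational chain in~$Y$ gives a class~$\kappa$
with $H_2(W;\Q)=H_2(Y;\Q)\oplus\Q\kappa$. We have $\kappa^2=0$ exactly when some
class in the radical has non-zero intersection with the cocore, that is, when
$K'$ has infinite order in~$H_1(Y')$. In that case $b_1(Y')=b_1(Y)+1$, and
otherwise $b_1(Y')=b_1(Y)$.

\begin{proposition}\label{P:null}
If $\kappa^2=0$, then $W$ is good.
\end{proposition}
\begin{proof}
The group $A=H^1(W)$ restricts isomorphically onto~$H^1(Y)$, and also onto the
annihilator of~$K'$ in~$H^1(Y')$. Write $H^1(Y')=A\times\langle h\rangle$ with
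$h(K')=m>0$, and let
\[
M=R_{Y'}/(h-1).
\]
Let $\overline W\colon Y'\to Y$ be $W$ with the opposite orientation, and
consider the double $X=\overline W\cup_YW$. Given a $\partial$--torsion \spinc{}
structure on~$W$, equip $X$ with one that restricts to it on both halves. Since
$M$ is free of rank one over~$\bF[A]$, we have $M(\overline W)=R_Y$. By the
composition law $F_{X;M}$ factors through~$F_W$, so it is enough to prove that
$F_{X;M}\ne0$.

The double is built on~$Y'$ from one 2--handle along~$K'$ and another along a
$0$--framed meridian of~$K'$ (see~\cite[Example~4.6.3]{GS}). We attach the
meridian first and obtain
\[
X\colon\quad Y'\xrightarrow{\ Q\ }Y''=Y'\#(S^1\times S^2)\xrightarrow{\ P\ }Y'.
\]
As $K'$ has infinite order in~$H_1(Q)$, we have $H_2(X)=H_2(Q)$. So the
intersection form of~$X$ vanishes, and our \spinc{} structure is torsion
on~$Y''$. The meridian disc closes up to a sphere $S\subset Y''$ which meets
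the attaching circle~$K'$ of~$P$ transversely in one point. Let
$\tau\in H^1(Y'')$ be dual to~$S$, with $\tau(K')=1$. Then
\[
H^1(Y'')=A\times\langle h\rangle\times\langle\tau\rangle,\quad
H^1(Q)=A\times\langle h\rangle,\quad
H^1(P)=A\times\langle h^{-1}\tau^m\rangle,
\]
the last group being the annihilator of~$K'$. Put $L=M(Q)=M[\tau^{\pm1}]$, so
that
\[
F_{X;M}=\Pi_*\circ F_{P;L}\circ F_{Q;M}.
\]
We examine the three factors in turn.

\emph{The map $F_{Q;M}$ is an isomorphism.} Indeed, $F_Q$ is one by
Proposition~\ref{P:trivial}. Apply the five lemma to the long exact sequences of
\[
0\to R_{Y'}\xrightarrow{h-1}R_{Y'}\to M\to0
\quad\text{and}\quad
0\to R_{Y''}\xrightarrow{h-1}R_{Y''}\to L\to0.
\]

\emph{The image of $F_{P;L}$ contains every class fixed by~$\tau$.} Let
$E\colon Y'\to Y''$ be the 1--handle with belt sphere~$S$. Our \spinc{}
structure extends over~$E$, being torsion on~$Y''$. Since $K'$ meets $S$ once,
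$E\cup P$ is a product. This has two consequences. First, $M(E)$ is $M$ with
$\tau$ acting trivially and $F_{P;M}\circ F_{E;M}$ is an isomorphism, so
$F_{P;M}$ is onto. Second, $E$ is attached to~$P$ as a 3--handle, so
$H^1(P)=H^1(E\cup P)$ restricts isomorphically to the outgoing end. Hence
$L(P)$ and~$M(P)$ are just $L$ and~$M$, regarded as modules over
$R_P\cong R_{Y'}$. The sequence $0\to L\xrightarrow{\tau-1}L\to M\to0$ therefore
gives a diagram of connecting homomorphisms
\[
\begin{CD}
\HF^\infty(Y'';M) @>>> \HF^\infty(Y'';L)\\
@V{F_{P;M}}VV @VV{F_{P;L}}V\\
\HF^\infty(Y';M(P)) @>>> \HF^\infty(Y';L(P)) @>{\tau-1}>> \HF^\infty(Y';L(P))
\end{CD}
\]
which commutes up to sign. The bottom row is exact and the left arrow is onto,
which proves the claim.

\emph{Some class fixed by~$\tau$ survives~$\Pi_*$.} The element
$h^{-1}\tau^m\in H^1(P)$ acts on $L=\bF[A\times\langle\tau\rangle]$ as~$\tau^m$.
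So $L(P)$ is free over~$R_{Y'}$ with basis $1,\tau,\dots,\tau^{m-1}$. This is
the splitting of~\eqref{eq:splitting} by cosets. Accordingly
\[
\HF^\infty(Y';L(P))=\bigoplus_{j=0}^{m-1}\tau^j\cdot\HF^\infty(Y'),
\]
and $\Pi_*$ is the projection onto the summand $j=0$. Moreover $\tau^m$ acts as
an element of~$H^1(Y')$, hence trivially by Theorem~\ref{T:tower}. For
$0\neq x\in\HF^\infty(Y')$ the class $x+\tau x+\dots+\tau^{m-1}x$ is thus fixed
by~$\tau$, and it projects to~$x$.

Together the three statements show that $F_{X;M}\neq0$.
\end{proof}

\begin{proposition}\label{P:negative}
If $\kappa^2<0$, then $W$ is good.
\end{proposition}
\begin{proof}
Let $\fs$ be $\partial$--torsion. We will attach further 2--handles to~$W$ to
get a good cobordism~$W^+$ on which $\fs$ has a $\partial$--torsion extension.
This suffices, because $F_{W^+}$ factors through~$F_W$.

Suppose first that $K$ is an unknot with framing~$-m$. Add handles along $m-1$
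parallel meridians of~$K$, each with framing~$-1$. If these are attached first,
then $K$ becomes an unknot with framing~$-1$. So $W^+$ is a composition of
$m$~blow-ups, and it is good by Proposition~\ref{P:trivial}. Its radical
is~$H_2(Y;\Q)$, so any extension of~$\fs$ will do.

In general let $m$ be the order of~$K$. Define $\kappa$ using an integral chain
with boundary~$mK$, so that $m\kappa$ is an integral class. Intersecting this
chain with the framing curve shows that $\kappa^2=-a/m$ for an integer~$a>0$.
Add handles along $a$ parallel meridians of~$K$, each with framing~$-m$. They
give classes $e_1,\dots,e_a$ with $e_i\cdot\kappa=1$, $e_i^2=-m$, and
$e_i\cdot e_j=0$ for $i\ne j$. The integral class
\[
\nu=m\kappa+e_1+\dots+e_a
\]
is orthogonal to~$\kappa$ and to all the~$e_i$. So $W^+$ is negative
semidefinite, with signature~$-a$ and radical $H_2(Y;\Q)\oplus\Q\nu$.

Again attach the meridians first. They form an unlink, so their handles are good
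by the first case. Afterwards $K$ still has finite order, and its handle has
signature zero by additivity. That handle is good by Proposition~\ref{P:null},
and hence so is~$W^+$.

Finally, any extension~$\fs^+$ of~$\fs$ satisfies
$\langle c_1(\fs^+),\nu\rangle\equiv\nu^2=0\pmod 2$. Twisting~$\fs^+$ by the
Poincar\'e dual of the cocore of the first meridian handle, with either
orientation, changes this number by~$\pm2$ and does not change~$\fs^+|_W$. We can
therefore make it zero, and then $\fs^+$ is $\partial$--torsion.
\end{proof}

This settles the theorem in the absence of 1--handles.

\begin{proposition}\label{P:no1}
If $W$ is as in Theorem~\ref{T:cobordism} and has no 1--handles, then $W$ is
good and \eqref{eq:main} holds.
\end{proposition}
\begin{proof}
Consider a 2--handle attached along a knot~$K$ in a level~$N$, and let
$W_0\colon Y\to N$ be the part of~$W$ below it. The map
$H_1(Y;\Q)\to H_1(W_0;\Q)$ is onto, so $H_1(W_0;\Q)$ injects into~$H_1(W;\Q)$.
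Hence $K$ bounds a rational chain in~$W_0$, which caps off the core to a class
$c\in H_2(W;\Q)$. Every closed surface $\Sigma\subset N$ lies in the radical, so
$\Sigma\cdot K=\pm\Sigma\cdot c=0$. Thus $K$ has finite order in~$H_1(N)$. By
Propositions~\ref{P:trivial}--\ref{P:negative} every handle is good, and
therefore so is~$W$.

A handle with $\kappa^2<0$ contributes $1$ to~$\chi(W)$ and $-1$ to~$\sigma(W)$,
and it preserves~$b_1$ of the level. Every other handle has signature zero and
contributes to~$\chi(W)$ exactly the amount by which it changes~$b_1$. Since
$\sigma(W)=-b_2^-(W)$, we get $\chi(W)=b_2^-(W)+b_1(Y')-b_1(Y)$ and
\[
4\deg f_{W,\fs}=c_1^2(\fs)+b_2^-(W)-2b_1(Y')+2b_1(Y).
\]
Now apply Lemma~\ref{L:monotone}.
\end{proof}

The 1--handles are dealt with by duality.

\begin{proposition}\label{P:ribbon}
If $V\colon Y\to N$ is a rational homology cobordism without 3--handles and
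$\fs$ is $\partial$--torsion, then $\delta(Y,\fs|_Y)\le\delta(N,\fs|_N)$.
\end{proposition}
\begin{proof}
Upside down, $V$ is a cobordism $-N\to-Y$ without 1--handles, which is good by
Proposition~\ref{P:no1}. In particular $H^1(N)\cong H^1(V)$ is a subgroup of
finite index in~$H^1(Y)$, and we have an $R_N$--linear quasi-isomorphism
\[
f\colon\CF^\infty(-N)\longrightarrow\CF^\infty(-Y)
\]
of degree zero which preserves~$\CF^-$. Its cone is an acyclic complex of free
modules over the Laurent polynomial ring~$R_N$. This ring has finite global
dimension, so the modules of cycles are projective and the cone is contractible.
Hence $f$ is a homotopy equivalence, and so is its transpose
$\Hom_{R_N}(f,R_N)$.

Let $R_Y\to R_N$ be the projection which discards the group elements
outside~$H^1(N)$. As the index is finite, composing with it identifies the
functors $\Hom_{R_Y}(-,R_Y)$ and $\Hom_{R_N}(-,R_N)$ on $R_Y$--modules.
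By~\eqref{eq:duality} the transpose is therefore a map
$\CF^\infty(Y)\to\CF^\infty(N)$ of degree zero which preserves~$\CF^-$. The claim
follows from Lemma~\ref{L:monotone}, since $b_1(Y)=b_1(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cobordism}]
We first reduce to the case $H_1(W,Y;\Q)=0$. If this group is non-zero, choose
an embedded circle with non-zero class in it, and let $W_0$ be its exterior. Let
$W^*=W_0\cup(D^2\times S^2)$ be the result of surgery, and extend $\fs|_{W_0}$
over~$W^*$. The group $H_2(W_0)$ maps onto~$H_2(W)$ by general position, and onto
$H_2(W^*)$ because the circle has infinite order. Both maps respect the
intersection form and the evaluation of~$c_1$. So $b_2^\pm$ and~$c_1^2$ are
unchanged. Moreover $H_1(Y;\Q)$ still injects, and its cokernel has become
smaller. We repeat this until the cokernel vanishes.

Now choose a handle decomposition of~$W$, say with $n$ handles of index~$1$. As
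$H_1(W,Y;\Q)=0$, there are $n$ handles of index~$2$ whose boundaries form a basis
of the cellular chain group $C_1(W,Y;\Q)$. Attach these before the other
2--handles. Together with the 1--handles they form a rational homology cobordism
$V\colon Y\to N$, and $W=V\cup_NW'$ where $W'$ has no 1--handles. The inclusion
$W'\subset W$ is an isomorphism on rational homology. So $W'$ satisfies the
hypotheses of Proposition~\ref{P:no1} and has the same $c_1^2$ and~$b_2^-$
as~$W$. Propositions~\ref{P:no1} and~\ref{P:ribbon} give
\[
c_1^2(\fs)+b_2^-(W)\le\delta(Y',\ft')-\delta(N,\fs|_N)
\le\delta(Y',\ft')-\delta(Y,\ft).\qedhere
\]
\end{proof}

\end{document}
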